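\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{palatino}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Functions on Nilpotent Orbits and their Covers]{Generators and Syzygies of Regular Functions on Symplectic and Orthogonal Nilpotent Orbits and their Covers}
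\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ring of regular functions on an arbitrary cover of an arbitrary nilpotent orbit of a symplectic or spin group. We first give a normal variant of the Kraft--Procesi model, which determines the graded character of this ring for the universal cover. We then show that the ring is generated over $S(\mf g)$ by exterior powers of the standard representation and by spin representations. Finally, we show that the highest weights in its $i$-th syzygies have first coordinate at most $i+1$, and that this bound is attained.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a complex vector space with a nondegenerate skew or symmetric form, and let $G$ be $Sp(V)$ or $Spin(V)$ accordingly. A \textbf{nilpotent orbit} $\OO=G\cdot e\subset\mf g$ has universal cover $\tO=G/G_e^0$. The rings of regular functions
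$$R(\overline{\OO})\subseteq R(\OO)\subseteq R(\tO)$$
are finitely generated modules over $S(\mf g)=R(\mf g)$. The first is generated by $1$, and the second is its normalization. In this paper we study the generators and relations of these modules.

We write the Jordan type $\lambda$ of $e$ in square brackets and its column sizes in round brackets. The \textbf{width} $w(F)$ of a finite dimensional $G$-module $F$ is the largest absolute value of a coordinate of one of its weights, in the usual coordinates (and $0$ if there is none). For an irreducible tensor representation, this is the number of columns of the highest weight. We call an irreducible module \textbf{fundamental} if its width is at most $1$. For $Sp(2n,\C)$ these are the modules $\mu_i=\wedge^iV/\wedge^{i-2}V$ with $0\le i\le n$. For $Spin(V)$ they are the constituents of the $\wedge^iV$ and of the spin module.

Kraft and Procesi \cite{KP} found that $\overline{\OO}$ need not be normal. Wong \cite{W} computed the multiplicities $[R(\OO):\mu_i]$ for symplectic orbits with even columns, and proved the following theorem for those orbits. The general case is due to Barbasch and Wong, who also determined $R(\overline{\OO})$ as a $G$-module.

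\begin{theorem}[Wong - \cite{W}; Barbasch-Wong - \cite{BW}]\label{thm:BW}
Let $\OO$ be a nilpotent orbit of $Sp(V)$ or $O(V)$. Then $\overline{\OO}$ fails to be normal if and only if $[R(\overline{\OO}):\mu]<[R(\OO):\mu]$ for some constituent $\mu$ of an exterior power of $V$.
\end{theorem}

So a fundamental representation is missing from $R(\overline{\OO})$ whenever anything is missing. Our first result says that the fundamental representations generate all that is missing, and it applies to covers as well.\\

\noindent\textbf{Theorem A.} \textit{Let $\OO$ be any nilpotent orbit for $G$, and let $\widehat{\OO}=G/H$ with $G_e^0\subseteq H\subseteq G_e$. Then $R(\widehat{\OO})$ is generated as an $S(\mf g)$-module by its fundamental subrepresentations. In particular, for every proper $G$-stable $S(\mf g)$-submodule $M$ there is a fundamental $\mu$ with}
$$[M:\mu]<[R(\widehat{\OO}):\mu].$$

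The normality criterion is the case $M=R(\overline{\OO})\subseteq R(\OO)$. The proof constructs the generators. For example, if $\OO=(4,2,2)$ in $\mf{sp}(8,\C)$, then $R(\OO)$ is generated by $1$ and a copy of $\mu_4$ in degree $2$ (Example \ref{eg:422}). For $SL(n,\C)$, the corresponding statement was recently proved by Graham, Larson and San Miguel Malaney \cite{GLS}, using a result of Grantcharov. Theorem A supplies the remaining classical types, including the covers on which only the spin group acts.

Theorem A is the case $i=0$ of a statement about the whole minimal free resolution. Write $\Tor_i(M)=\Tor_i^{S(\mf g)}(M,\C)$ for the $G$-module of $i$-th syzygies of $M$.\\

\noindent\textbf{Theorem B.} \textit{Let $M$ be $R(\widehat{\OO})$ as above, or the coordinate ring of the closure of a nilpotent orbit of $Sp(V)$ or $O(V)$. Then}
$$w(\Tor_i(M))\le i+1\qquad\textit{for all } i\ge0.$$
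\textit{The bound is attained for every $i$ by some symplectic orbit.}\\

In particular, the ideal of such an orbit closure is generated by representations with at most two columns. The equations of nilpotent orbit closures were found by Weyman \cite{We} in type $A$; for results in other types see \cite{JS}.

We obtain these theorems from a recursive construction of $\tO$. Delete the first column of $\lambda$ if $V$ is symplectic, and the first two if $V$ is orthogonal. This gives an orbit $\OO'$ for a group $G'=Spin(V')$. Section 3 defines a $G\times G'$-variety $T$ with a map to $\mf g'$. It is $\Hom(V,V')$ in the symplectic case. In the orthogonal case it is the affinization of the universal cover of a square-zero orbit in $\mf{so}(V\oplus V')$.\\

\noindent\textbf{Theorem C.} \textit{Let $\OO\neq0$ and $X'=\Spec R(\tO')$. The scheme $W=T\times_{\mf g'}X'$ is a normal complete intersection in $T\times X'$, and $R(\tO)\cong R(W)^{G'}$. Hence the graded character of $R(\tO)$ is given by}
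\begin{equation}\label{eq:char}
\ch_qR(\tO)(g)=\int_{K'}\det(1-q\,\mathrm{Ad}\,h)\ \ch_qR(T)(g,h)\ \ch_qR(\tO')(h)\,dh,
\end{equation}
\textit{where $K'\subset G'$ is a maximal compact subgroup of volume one and $\mf g\subset S(\mf g)$ has degree one.}\\

The factor $\ch_qR(T)$ is explicit, so (\ref{eq:char}) computes every graded multiplicity. The construction and the dimension count are modelled on \cite{KP}, whose model produces $R(\overline{\OO})$ and is not normal in general. The change is that we never divide by a symplectic group, and use a normal variety $T$ in its place. Related liftings of equivariant bundles through dual pairs appear in \cite{Ba} and \cite{LM}, and ungraded formulas for covers of linear classical groups follow from \cite{LMM}. Theorem B also relies on homology computations of Sam, Snowden and Weyman \cite{SSW}, \cite{SS}.

\section{Fundamental Group and Dimension of Nilpotent Orbits}
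In this Section we collect the facts about orbits that we need. Let $\epsilon=1$ if $V$ is orthogonal and $\epsilon=-1$ if $V$ is symplectic. Put
$$\epsilon_j=(-1)^j\epsilon,\qquad r_j=\rk e^j,\qquad m_j=r_{j-1}-2r_j+r_{j+1},$$
so that $m_j$ is the multiplicity of $j$ in $\lambda$. Nilpotent always means nilpotent on $V$. If $V$ is orthogonal of dimension at most $1$, we set $Spin(V)=\{\pm1\}$, so that $\tO$ has two points.

The variety $X=\Spec R(\tO)$ is normal and finite over $\overline{\OO}$, and $\tO$ is the preimage of $\OO$. It is Cohen--Macaulay by \cite[Section 6]{Br}; see also \cite[Lemma 2.5]{Lo}. We write $R(X)=R^0(X)\oplus R^1(X)$, where the kernel element $-1$ of $Spin(V)\to SO(V)$ acts on $R^\chi$ by $(-1)^\chi$. In the symplectic case $R^1=0$. A \textbf{covariant} is a $G$-equivariant morphism from $X$ to a finite dimensional $G$-module.

\begin{proposition}[\cite{CM}, Chapters 5 and 6]\label{prop:A}
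The centralizer of $e$ in the isometry group of $V$ has reductive quotient $\prod_{\epsilon_j=-1}O(m_j)\times\prod_{\epsilon_j=1}Sp(m_j)$. Let $b$ be the number of nontrivial orthogonal factors. Then
$$|G_e/G_e^0|=\rho(\lambda)\,n(\lambda),$$
where $n(\lambda)=2^b$ for symplectic $V$ and $n(\lambda)=2^{\max(b-1,0)}$ for orthogonal $V$. Here $\rho(\lambda)=2$ if $V$ is orthogonal and no odd part is repeated, and $\rho(\lambda)=1$ otherwise. For orthogonal $V$, we have $-1\notin G_e^0$ exactly when $\rho(\lambda)=2$. For orthogonal $V\ne0$, the orbit $\OO$ is $O(V)$-stable exactly when $b>0$.
\end{proposition}

In terms of ranks, the dimension formula \cite[Corollary 6.1.4]{CM} reads
\begin{equation}\label{eq:dim}
d(\lambda):=\dim\OO=\sum_{j\ge0}r_jr_{j+1}-\sum_{j\ge1}r_j(r_j-\epsilon_j).
\end{equation}
Let $\eta$ be the Jordan type of a nilpotent element of $\mf g$ whose powers have ranks $r_j-\delta_j$, with all $\delta_j\ge0$. By the closure order, $d(\lambda)-d(\eta)\ge2$ unless $\eta=\lambda$. Put $u_j=\delta_j-\delta_{j-1}$. Expanding (\ref{eq:dim}) gives
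\begin{equation}\label{eq:codim}
d(\lambda)-d(\eta)=\sum_{j\ge1}\Big(m_j\delta_j+\tfrac12u_j(u_j+\epsilon_j)\Big),
\end{equation}
and every term is nonnegative.

\begin{lemma}\label{lem:codim}
Suppose $d(\lambda)-d(\eta)\le2$. If $V$ is symplectic, then $\delta_1\le1$. If $V$ is orthogonal and $\delta_2\geq2$, then $\delta_2=2$ and $m_1=0$.
\end{lemma}
\begin{proof}
In the symplectic case, $\delta_1\ge2$ would make the first term of (\ref{eq:codim}) at least $3$.

In the orthogonal case, $\delta_j$ is even for odd $j$. If $u_1\ge4$, the first term is at least $6$. If $u_1=0$, then $u_2\ge2$ and the second term is at least $3$. So $u_1=2$. The first term is then $2m_1+1$, which forces $m_1=0$.

If $\delta_2\ge3$, then $u_2=1$ and all later terms vanish. Thus $u_j\in\{0,1\}$ for odd $j\ge3$, and $u_j\in\{0,-1\}$ for even $j\ge4$. By parity, $\delta_3=4$ and $\delta_{j+2}=\delta_j$ for all odd $j\ge3$. This is impossible, since $\delta_j=0$ for large $j$.
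\end{proof}

Next we treat square-zero orbits. Let $E$ be an orthogonal space of dimension $2r+m$, with $r>0$ even. Let $\mc T\subset\mf{so}(E)$ be an $SO(E)$-orbit of type $[2^r,1^m]$, let $\tT$ be its universal cover, and put $T=\Spec R(\tT)$. Write $x:T\to\mf{so}(E)$ for the natural map. By (\ref{eq:dim}) and Proposition \ref{prop:A}, $\dim\mc T=r(\dim E-r-1)$, and the cover has degree $2$ if $m\le1$ and degree $1$ otherwise. Fix an irreducible module $\Delta$ for the Clifford algebra $Cl(E)$, and denote Clifford multiplication by $\gamma$.

\begin{lemma}\label{lem:square}
For a suitable positive system, $R(T)$ is the multiplicity free $Spin(E)$-module with highest weights
$$\nu=(p_1,p_1,p_2,p_2,\dots,p_{r/2},p_{r/2},0,\dots,0),\qquad p_1\ge\dots\ge p_{r/2}\ge0.$$
The $p_i$ are all integers or, if $m\le1$, may all lie in $\frac12+\mathbb Z$. The weight $\nu$ occurs in degree $\sum p_i$. Moreover:\\
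(a) The algebra $R^0(T)$ is generated by the entries of $x$.\\
(b) If $m\le1$, then $R^1(T)$ is generated over $R^0(T)$ by the coordinates of a covariant $s:T\to\Delta^*$ which satisfies $s\circ\gamma(xv)=0$ for all $v\in E$.
\end{lemma}
\begin{proof}
Fix $x_0\in\mc T$ and let $U=\im x_0$. Its centralizer in $\mf{so}(E)$ is $(\mf{sp}(U)\oplus\mf{so}(m))\ltimes\mf u$, where $\mf u$ is the nilradical of the stabilizer of $U$. If $F$ is irreducible, then $F^{\mf u}$ is the irreducible $\mf{gl}(U)\oplus\mf{so}(m)$-module with the same highest weight. It has a vector fixed by $\mf{sp}(U)\oplus\mf{so}(m)$ exactly for the listed weights, and that vector is unique up to scalar. These modules are self-dual, so Frobenius reciprocity gives the decomposition.

For $2j\le r$, the coordinates of $x^{\wedge j}\in\wedge^{2j}E$ span the constituent of highest weight $(1^{2j},0,\dots,0)$. If $m\le1$, the annihilator of $\gamma(U)\Delta$ in $\Delta^*$ is a line. It is fixed pointwise by the connected centralizer of $x_0$, which has no characters. This defines $s$, whose coordinates span the constituent of highest weight $(\frac12,\dots,\frac12)$.

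Since $R(T)$ is a domain, products of highest weight vectors are nonzero. This proves (a) and (b), and gives the degrees.
\end{proof}

\section{A Normal Model for the Universal Cover}
In this Section we prove Theorem C. Assume $e\ne0$. Let $k=1$ if $V$ is symplectic and $k=2$ if $V$ is orthogonal. The space $V'=e^kV$ carries the nondegenerate symmetric form
$$\langle e^ku,e^kv\rangle'=\langle u,e^kv\rangle.$$
Let $\OO'$ be the orbit of $e|_{V'}$ under $G'=Spin(V')$. Its Jordan type $\lambda'$ is $\lambda$ without its first $k$ columns. For $y:V\to V'$, define $y^*$ by $\langle yu,v'\rangle'=\langle u,y^*v'\rangle$. We consider triples $(a,y,f)\in\mf g\times\Hom(V,V')\times\mf g'$ with
\begin{equation}\label{eq:triple}
a^k=y^*y,\qquad f^k=yy^*,\qquad ya=fy.
\end{equation}
One solution is $x_0=(e,e^k,e|_{V'})$, for which $y^*$ is the inclusion.

If $V$ is symplectic, a solution $x$ is determined by an arbitrary $y$, and we put $T=\tT=\mc T=\Hom(V,V')$. Here $\ch_qR(T)=\det(1-q^{1/2}g\otimes h)^{-1}$.

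If $V$ is orthogonal, put $E=V\oplus V'$ and identify a triple with
$$x=\begin{pmatrix}a&-y^*\\ y&-f\end{pmatrix}\in\mf{so}(E).$$
Then (\ref{eq:triple}) says that $x^2=0$. The element $x_0$ has image $\{(z,ez):z\in eV\}$, so its type is $[2^{r_1},1^{m_1}]$. Let $\mc T$ be its $SO(E)$-orbit, and let $\tT$ and $T$ be as in Lemma \ref{lem:square}. The group $G\times G'$ acts through $Spin(E)$, and both $(-1,1)$ and $(1,-1)$ act as $-1$.

In both cases let $W=T\times_{\mf g'}X'$, where $T\to\mf g'$ is given by $f$. The component $a$ defines a map $W\to\mf g$. On $W$ we have
\begin{equation}\label{eq:rank}
\rk a\le\rk x\le r_1,\qquad \rk a^{j+k}=\rk(y^*f^jy)\le\rk f^j\le r_{j+k},
\end{equation}
where $\rk x$ means $\rk y$ in the symplectic case. So $a$ is nilpotent, and its Jordan type $\eta$ is as in (\ref{eq:codim}). Let $W^\circ$ be the open set where $\eta=\lambda$. By (\ref{eq:rank}), $x\in\mc T$ and $f\in\OO'$ on $W^\circ$.

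\begin{proposition}\label{prop:normal}
The scheme $W$ is a normal complete intersection in $T\times X'$, and $W^\circ$ is dense in it.
\end{proposition}
\begin{proof}
The scheme $W$ is cut out by $\dim\mf g'$ equations. By (\ref{eq:dim}), $d(\lambda)-d(\lambda')=\dim T-2\dim\mf g'$. So every component of $W$ has dimension at least
$$D:=\dim T+d(\lambda')-\dim\mf g'=\tfrac12\big(\dim T+d(\lambda)+d(\lambda')\big).$$

\noindent\textbf{Dimension.} Let $Y_1$ be orthogonal and $Y_2$ symplectic. The group $O(Y_1)\times Sp(Y_2)$ has finitely many orbits on the set of $\alpha\in\Hom(Y_1,Y_2)$ with $\alpha^*\alpha$ nilpotent \cite[Section 6]{KP}. Let $\mc Q$ be one of them, and let $d_1,d_2$ be the dimensions of the orbits of $\alpha^*\alpha$ and $\alpha\alpha^*$. These two maps form the moment map, so the symplectic form of $\Hom(Y_1,Y_2)$ has rank $d_1+d_2$ on $\mc Q$. Hence, as in \cite[Section 7]{KP},
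\begin{equation}\label{eq:iso}
\dim\mc Q\le\tfrac12(\dim Y_1\dim Y_2+d_1+d_2).
\end{equation}

Stratify $W$ by the Jordan types $\eta,\eta'$ of $a,f$ and, in the orthogonal case, by $r=\rk x$. We claim that each stratum has dimension at most
\begin{equation}\label{eq:stratum}
\tfrac12\big(t+d(\eta)+d(\eta')\big),
\end{equation}
where $t=\dim T$ in the symplectic case and $t=r(\dim E-r-1)$ in the orthogonal case. The map from $W$ to the space of triples is finite, so it suffices to count triples. In the symplectic case the claim is (\ref{eq:iso}).

In the orthogonal case, fix a symplectic space $U$ of dimension $r$. We can write $x=\iota\iota^*$ with $\iota=(\alpha,\beta):U\to V\oplus V'$ injective and $\alpha^*\alpha+\beta^*\beta=0$. The map $\iota$ is unique up to the free action of $Sp(U)$. The pairs $(\alpha,\beta)$ lie in finitely many fibre products $\mc Q_1\times_{\mc C}\mc Q_2$, where $\mc Q_1,\mc Q_2$ are orbits as above and $\mc C\subset\mf{sp}(U)$ is a nilpotent orbit. By (\ref{eq:iso}),
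$$\dim\mc Q_1+\dim\mc Q_2-\dim\mc C\le\tfrac12\big(r\dim E+d(\eta)+d(\eta')\big).$$
Subtracting $\dim Sp(U)=r(r+1)/2$ proves the claim.

Each of $t$, $d(\eta)$, $d(\eta')$ either takes its value on $W^\circ$ or is smaller by at least $2$. By (\ref{eq:rank}), if $t$ or $d(\eta')$ drops, then so does $d(\eta)$. Therefore $W$ has pure dimension $D$ and $W^\circ$ is dense. As $T\times X'$ is Cohen--Macaulay, $W$ is a complete intersection in it and is Cohen--Macaulay. Moreover, outside a set of dimension at most $D-2$ we have
\begin{equation}\label{eq:good}
x\in\mc T,\qquad f\in\OO',\qquad d(\lambda)-d(\eta)\le2.
\end{equation}

\noindent\textbf{Smoothness.} By Serre's criterion, it remains to show that $W$ is smooth wherever (\ref{eq:good}) holds. There $T$ and $X'$ are smooth and $T\to\mc T$ is \'etale. So it suffices to show that $f:\mc T\to\mf g'$ is a submersion at $x$. The orthogonal complement of the image of its differential is the stabilizer of $x$ in $\mf g'$.

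Suppose that $A\ne0$ lies in this stabilizer, so that $Ay=0$ and $[A,f]=0$. Let $I=\im A$. Then $\dim I\ge2$ and $\im y\subseteq\ker A=I^\perp$. The rank of $a^k=y^*y$ is the rank of the form on $\im y$. Hence
$$\delta_k\ge\dim I+\dim(I\cap I^\perp)\ge2.$$
By Lemma \ref{lem:codim}, $V$ is orthogonal, $m_1=0$, and $I$ is a nondegenerate plane. Now $f$ preserves $I$ and restricts to a nilpotent element of $\mf{so}(I)$, so $fI=0$. Also $y^*I=0$, and therefore $I\subseteq\ker x$. But $m_1=0$ means that $\ker x=\im x$ is isotropic, a contradiction.
\end{proof}

\begin{proposition}\label{prop:cover}
The component $a$ maps $W^\circ$ onto $\OO$. If $W_e$ is the fibre over $e$, then $G_e/G_e^0$ acts simply transitively on the set $W_e/G'$.
\end{proposition}
\begin{proof}
If $x$ solves (\ref{eq:triple}) with $a=e$, then $y$ is surjective. So $y$ is $e^k$ followed by an isometry, and $y$ determines $f$. Hence the solutions with $a=e$ form one free $O(V')$-orbit. Consequently every solution with $a$ of type $\lambda$ is $(g,h)x_0$ for isometries $g$ of $V$ and $h$ of $V'$.

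Suppose that such a solution comes from $W^\circ$ and that $a\notin\OO$. Then $V$ is orthogonal, $\lambda$ has only even parts, and $\det g=-1$. Since $m_1=0$ and $x\in\mc T$, we get $\det h=-1$. But $\lambda'$ also has only even parts, so $f\notin\OO'$. This contradiction proves the first assertion.\\

\noindent\textbf{Counting.} Let $\kappa\in\{1,2\}$ be the number of $SO(V')$-orbits of solutions with $a=e$, $x\in\mc T$ and $f\in\OO'$. By Proposition \ref{prop:A}, $\kappa=2$ exactly when $\lambda'$ has an odd part and either $V$ is symplectic or $m_1>0$. In all cases $n(\lambda)=\kappa\,n(\lambda')$.

Let $\tau$ be the degree of $\tT\to\mc T$. The fibre of $W$ over such a solution is the product of $\tau$ points of $\tT$ and $\rho(\lambda')n(\lambda')$ points of $\tO'$. The stabilizer of the solution in $G'$ is $\{\pm1\}$. It acts freely on this fibre if $\tau=2$ or $\rho(\lambda')=2$, and trivially otherwise. Since $\rho(\lambda)=\min(\tau,\rho(\lambda'))$, we obtain
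$$|W_e/G'|=\kappa\,n(\lambda')\min(\tau,\rho(\lambda'))=|G_e/G_e^0|.$$

\noindent\textbf{Freeness.} Suppose that $(g,h)\in G_e\times G'$ fixes a point $(t,z)\in W_e$ over $x$. We must show that $g\in G_e^0$. Identify $V'$ with $e^kV$ by $y^*$. Then $h$ acts on $V'$ as the restriction of $g$. Since $h$ fixes $z$, we have $h\in(G'_f)^0$. Hence $g$ has determinant $1$ in every factor $O(m_j)$ with $j>k$. If $V$ is symplectic, there are no other orthogonal factors, and we are done.

If $V$ is orthogonal, the determinant in $O(m_1)$ is $1$ as well, because the product of all these determinants is the determinant of $g$ on $V$. So the image of $g$ lies in $SO(V)_e^0$. The identity component of the stabilizer of $x$ in $G\times G'$ fixes $(t,z)$, projects into $G_e^0$, and maps onto $SO(V)_e^0$. Multiplying by one of its elements, we may assume $g,h\in\{\pm1\}$. If $g\notin G_e^0$, then $g=-1$ and $\rho(\lambda)=2$, so $\tau=\rho(\lambda')=2$. This forces $h=1$, and then $(g,h)$ moves $t$, a contradiction.
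\end{proof}

\noindent\textit{Proof of Theorem C.} We have $W^\circ=G\times^{G_e}W_e$, where $W_e$ is reduced and is a finite union of $G'$-orbits of the same dimension. So Proposition \ref{prop:cover} gives $R(W^\circ)^{G'}=R(\tO)$. Every element of $R(\tO)$ is integral over $S(\mf g)$. By Proposition \ref{prop:normal} it extends uniquely from $W^\circ$ to $W$. Hence $R(W)^{G'}=R(\tO)$.

The gradings agree, since the Euler derivation of $R(\overline{\OO})$ has a unique extension to $R(\tO)$. The Koszul complex of the equations of $W$ resolves $R(W)$. Taking the Euler characteristic of its $G'$-invariants gives (\ref{eq:char}). \qed\\

Separating the eigenspaces of $-1$, we obtain for $\chi=0,1$ and $i>0$
\begin{equation}\label{eq:rec}
R^\chi(X)=\big(R^\chi(T)\otimes_{S(\mf g')}R^\chi(X')\big)^{G'},\qquad \Tor_i^{S(\mf g')}\big(R^\chi(T),R^\chi(X')\big)=0.
\end{equation}

\section{Fundamental Generators}
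We now prove Theorem A, using only (\ref{eq:rec}) and Weyl's first fundamental theorem for $O(V')$. Let $\Delta'$ be an irreducible $Cl(V')$-module. For orthogonal $V$, the space $\Sigma=Cl(V)\otimes\Delta'$ is a $Cl(E)$-module, with $v'\in V'$ acting on $c\otimes\delta$ by $(-1)^{\deg c}c\otimes\gamma(v')\delta$. Choose $\Delta$ to be a direct summand of $\Sigma$, and regard the covariant $s$ of Lemma \ref{lem:square} as taking values in $\Sigma^*$.

\begin{proposition}\label{prop:gen}
Let $e\ne0$. As modules over $S(\mf g)$:\\
(a) $R^0(X)$ is generated by the coordinates of the covariants $y^*\zeta:X\to\wedge^qV$, where $\zeta$ runs over the covariants $X'\to\wedge^qV'$, $q\geq0$.\\
(b) If $R^1(X)\neq0$, it is generated by the coordinates of the covariants $X\to Cl(V)^*$ given by $c\mapsto s(c\otimes\sigma)$, where $\sigma$ runs over the covariants $X'\to\Delta'$.
\end{proposition}
\begin{proof}
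The displayed maps are $G'$-invariant on $W$, so they are defined on $X$. By induction on $\dim V$, we may assume that $R^0(X')$ is generated by coordinates of covariants with values in exterior powers, and $R^1(X')$ by coordinates of covariants with values in $\Delta'$. This is clear when $\OO'=0$. On $W$ we have
\begin{equation}\label{eq:contr}
\mathrm{tr}\,f^j=0\ \ (j>0),\qquad y^*f^jy=a^{j+k},\qquad f^jy=ya^j.
\end{equation}

(a) By (\ref{eq:rec}), Lemma \ref{lem:square}(a) and complete reducibility, $R^0(X)$ is spanned by functions $\Phi(a,y,f,\xi)$. Here $\xi:X'\to\wedge^pV'$ is a covariant, and $\Phi$ is an $SO(V')$-invariant polynomial that is linear in its last argument. We may assume that $O(V')$ acts on $\Phi$ trivially or by the determinant. In the second case we replace $\xi$ by its Hodge dual, which is again a covariant. So we may assume that $\Phi$ is $O(V')$-invariant.

By the first fundamental theorem, $\Phi$ is a combination of complete contractions, with coefficients polynomial in $a$. By (\ref{eq:contr}), the factors not involving $\xi$ are polynomials in $a$. In the remaining factor, some pairs of slots of $\xi$ are joined by powers of $f$. This produces a covariant $\zeta:X'\to\wedge^qV'$. The other slots are filled by vectors $f^jyv$ with $v\in V$. So this factor is
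$$\zeta(f^{j_1}yv_1,\dots,f^{j_q}yv_q)=(y^*\zeta)(a^{j_1}v_1,\dots,a^{j_q}v_q),$$
which lies in the $S(\mf g)$-span of the coordinates of $y^*\zeta$.

(b) In the same way, Lemma \ref{lem:square}(b) shows that $R^1(X)$ is spanned by functions $s(c\otimes\Phi\sigma)$, where $\Phi(a,y,f)$ is an $SO(V')$-equivariant polynomial map to $\mathrm{End}(\Delta')$. We lift $\Phi$ to a map into $Cl(V')\cong\wedge V'$. By the first fundamental theorem and (\ref{eq:contr}), on $W$ it is a sum of terms
$$P(a)\,\gamma(ya^{j_1}v_1)\cdots\gamma(ya^{j_q}v_q)\,\psi(f),$$
where $P$ is a polynomial and $\psi:\mf g'\to Cl(V')$ is an $SO(V')$-equivariant polynomial map. Indeed, a component transforming by the determinant is an $O(V')$-equivariant map times the volume element. For $O(V')$-equivariant maps, the theorem gives such an expression with exterior products, and these differ from Clifford products by terms of lower exterior degree.

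Now $\psi(f)\sigma$ is again a covariant $X'\to\Delta'$. For $v\in V$ we have $xv=av+yv$, so Lemma \ref{lem:square}(b) gives
$$s\big(c\otimes\gamma(yv)\delta\big)=-(-1)^{\deg c}\,s\big(\gamma(av)c\otimes\delta\big).$$
Applying this $q$ times removes the factors involving $y$, and leaves an $S(\mf g)$-combination of the functions $s(c'\otimes\psi(f)\sigma)$.
\end{proof}

\noindent\textit{Proof of Theorem A.} All constituents of $\wedge^qV$ and $Cl(V)^*$ are fundamental, so the first assertion holds for $\tO$. The ring $R(\widehat{\OO})$ consists of the invariants of the finite group $H/G_e^0$ in $R(\tO)$. It is therefore a $G$-stable direct summand over $S(\mf g)$, and the assertion holds for it too. Finally, all multiplicities are finite. A submodule with the same fundamental multiplicities thus contains every fundamental subrepresentation, and is the whole module. \qed

\begin{example}\label{eg:422}\emph{
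Let $\OO=[3,3,1,1]=(4,2,2)$ in $\mf{sp}(8,\C)$. Here $\tO=\OO$, and $\overline{\OO}$ is not normal by \cite{KP}. We have $V'=\C^4$, and $\overline{\OO'}$ is the nilpotent cone of one simple factor of $\mf{so}(4,\C)$. The covariants $X'\to\wedge V'$ are spanned by $1$, $f$ and the volume form. Since $y^*fy=a^2$, the only new generator is $\theta=y^*\mathrm{vol}\in\wedge^4V$, which satisfies $\theta\otimes\theta=\pm\wedge^4a$. The contraction of $\theta$ with the symplectic form is a multiple of $a^2$. Therefore
$$R(\OO)=R(\overline{\OO})+R(\overline{\OO})\cdot\mu_4,$$
where $\mu_4$ is spanned by the coordinates of the traceless part of $\theta$, in degree $2$.}
\end{example}

\section{Equations and Syzygies}
To prove Theorem B, we need the syzygies of modules of covariants. Let $Y$ be a symplectic or orthogonal space of dimension $N$, with group $G_Y=Sp(Y)$ or $Spin(Y)$, and let $Z$ be any finite dimensional space. We consider three pairs of an algebra $\mc A$ and an $\mc A$-module $\mc B$.

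\noindent$\bullet$ \textbf{Symplectic case:} $\mc A=S(\wedge^2Z)$ and $\mc B=R(\Hom(Z,Y))$. Put $\ell_0=N+2$.

\noindent$\bullet$ \textbf{Orthogonal case:} $\mc A=S(S^2Z)$ and $\mc B=R(\Hom(Z,Y))$. Put $\ell_0=N$.

\noindent$\bullet$ \textbf{Spinor case:} $Y$ is orthogonal, $\mc A$ is the enveloping algebra of the Lie superalgebra with odd part $Z$ and central even part $S^2Z$, and $\mc B=R(\Hom(Z,Y))\otimes\Delta_Y$ for an irreducible $Cl(Y)$-module $\Delta_Y$. Put $\ell_0=N+1$.

\noindent At a point $\iota\in\Hom(Z,Y)$, the product of $u,u'\in Z$ in $\wedge^2Z$ or $S^2Z$ acts by $\langle\iota u,\iota u'\rangle$. In the spinor case the odd element $u$ acts by $\gamma(\iota u)$.

Let $\nu$ be a partition with $\ell(\nu)$ rows. As long as $\ell(\nu)>N/2$, remove the border strip of length $2\ell(\nu)-\ell_0$ that starts at the first box of the last row. Discard $\nu$ if at some stage there is no nonempty such strip whose removal leaves a partition. Otherwise let $\bar\nu$ be the final partition. Let $i(\nu)$ be the sum of the numbers of columns of the strips, less one for each strip in the orthogonal case.

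Let $F_{\bar\nu}$ be the $G_Y$-module with highest weight $\bar\nu$, or $\bar\nu+(\frac12,\dots,\frac12)$ in the spinor case. For even orthogonal $Y$, we take the sum over both signs of the last coordinate when it is nonzero.

\begin{theorem}[Sam-Snowden-Weyman - \cite{SSW}, Sections 3 and 4; Sam-Snowden - \cite{SS}, Section 5]\label{thm:SSW}
In each of the three cases, as $GL(Z)\times G_Y$-modules,
$$\Tor_i^{\mc A}(\C,\mc B)=\bigoplus_{i(\nu)=i}S_\nu Z\boxtimes F_{\bar\nu}.$$
\end{theorem}

In particular, the higher Tor groups vanish when $\dim Z\le N/2$.

\begin{corollary}\label{cor:width}
Let $F$ be a finite dimensional $G_Y$-module. If $S_\nu Z$ occurs in $\Tor_i^{\mc A}(\C,(\mc B\otimes F)^{G_Y})$, then in the symplectic, orthogonal and spinor cases respectively,
$$\nu_1\le\max(w(F),i),\qquad \nu_1\le\max(w(F),i+1),\qquad \nu_1\le\max(w(F)-\tfrac12,i).$$
\end{corollary}
\begin{proof}
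If no strip meets the first row, then $\nu_1=\bar\nu_1$, and $F_{\bar\nu}$ shares a constituent with $F^*$. Otherwise the first strip that meets the first row occupies all $\nu_1$ columns.
\end{proof}

If $Z$ carries a form, then $S_\nu Z$ has width at most $\nu_1$ for the corresponding group. We say that an equivariant $S(\mf g)$-module $M$ is \textbf{$(p,c)$-bounded} if $w(\Tor_i(M))\le\max(p,i+c)$ for all $i$. This property passes to direct summands and to extensions. If $M_\bullet\to M$ is an equivariant resolution, every constituent of $\Tor_n(M)$ occurs in some $\Tor_{n-j}(M_j)$. Hence
\begin{equation}\label{eq:res}
M\text{ is $(p,c)$-bounded if each $M_j$ is $(\max(p,j+c),c)$-bounded.}
\end{equation}

\begin{proposition}\label{prop:step}
Let $F$ be a finite dimensional $G'$-module and $\chi\in\{0,1\}$. Then the $S(\mf g)$-module $(R^\chi(T)\otimes F)^{G'}$ is $(w(F),1-\frac\chi2)$-bounded.
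\end{proposition}
\begin{proof}
For symplectic $V$, this is the orthogonal case of Corollary \ref{cor:width} with $Z=V$ and $Y=V'$. So let $V$ be orthogonal. If $\chi=1$ we may assume $m_1\le1$.

Let $U$ be symplectic of dimension $r\le r_1$. Take $\mc A$ and $\mc B$ for $Z=U$ and $Y=E$, in the orthogonal case if $\chi=0$ and in the spinor case if $\chi=1$. Put
$$C_r^\chi=(\C\otimes_{\mc A}\mc B)^{Sp(U)}.$$
This is a module over $S(\mf{so}(E))$ through $x=\iota\iota^*$.\\

\noindent\textbf{Step 1:} $(C_r^\chi\otimes F)^{G'}$ is $(w(F),1-\frac\chi2)$-bounded.

Let $\mc B'$ be the $\mc A$-module for $Y=V'$. Let $\mc M=R(\Hom(U,V))$ if $\chi=0$, and $\mc M=R(\Hom(U,V))\otimes Cl(V)$ if $\chi=1$. The algebra $\mc A$ is an enveloping algebra, so it acts diagonally on $\mc M\otimes\mc B'$. For $\chi=0$ this module is $\mc B$. For $\chi=1$ it is $R(\Hom(U,E))\otimes\Sigma$, a sum of modules as in Theorem \ref{thm:SSW}, one of which is $\mc B$. Since $r\le\frac12\dim E$, it has no higher Tor over $\mc A$.

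Let $\mc A\otimes F_\bullet$ be the minimal $GL(U)$-equivariant free resolution of $Q=(\mc B'\otimes F)^{G'}$. With the diagonal action, $\mc M\otimes\mc A\otimes F_j$ is free over $\mc A$ on $\mc M\otimes F_j$. Hence the complex $\mc M\otimes F_\bullet$ computes $\Tor^{\mc A}(\C,\mc M\otimes Q)$, and is exact in positive degrees. Its differentials are $R(\Hom(U,V))$-linear and $G\times Sp(U)$-equivariant. So the modules $M_j=(\mc M\otimes F_j)^{Sp(U)}$ resolve an $S(\mf g)$-module that has $(C_r^\chi\otimes F)^{G'}$ as a direct summand.

Apply Corollary \ref{cor:width} first to $Q$, and then to $M_j$, in the symplectic case with $Z=V$ and $Y=U$. For $\chi=0$ we get
$$w(\Tor_i(M_j))\le\max(w(F),\,j+1,\,i).$$
For $\chi=1$ the factor $Cl(V)$ has width $\frac12$, and we get
$$w(\Tor_i(M_j))\le\tfrac12+\max(w(F)-\tfrac12,\,j,\,i).$$
Step 1 now follows from (\ref{eq:res}).\\

\noindent\textbf{Step 2:} Comparison of $C_r^\chi$ with $R^\chi(T)$, for $r=r_1$.

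By Theorem \ref{thm:SSW}, $C_r^\chi$ is the multiplicity free sum of the $F_\nu$ over the partitions $\nu$ with at most $r$ rows and even columns. By the first fundamental theorem for $Sp(U)$, an element $\phi\in\mc B^{Sp(U)}$ is a scalar or $\Delta$-valued polynomial in $x=\iota\iota^*$. Send it to the function $\phi(x)$ or $s(\phi(x))$ on $T$.

At a point of $\mc T$ we can choose $\iota$ with $\iota^*\iota=0$ and $\iota U=\im x$. So this map kills the invariants in $\mc A_+\mc B$, where $\mc A_+$ is the augmentation ideal. We obtain an equivariant $S(\mf{so}(E))$-linear map $C_r^\chi\to R^\chi(T)$, which is surjective by Lemma \ref{lem:square}. If $m_1>0$, the two sides have the same constituents, so it is an isomorphism.

If $m_1=0$, there is a second orbit of type $[2^r]$, with corresponding variety $T^-$. The map $C_r^\chi\to R^\chi(T)\oplus R^\chi(T^-)$ is onto each summand, and every constituent of $C_r^\chi$ occurs in one of them. So it is injective. For $\chi=1$ the summands have no common constituent, and the map is an isomorphism. For $\chi=0$ the common constituents are those of $C_{r-2}^0$. By the case already treated, $C_{r-2}^0$ is the coordinate ring of the square-zero elements of rank at most $r-2$ (trivially so if $r=2$). These elements lie in the closures of both orbits. The difference of the two restriction maps therefore gives an exact sequence
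$$0\to C_r^0\to R^0(T)\oplus R^0(T^-)\to C_{r-2}^0\to0.$$
In every case, the Proposition follows from Step 1.
\end{proof}

\noindent\textit{Proof of Theorem B.} We show by induction on $\dim V$ that $R^\chi(X)$ is $(0,1-\frac\chi2)$-bounded. Suppose $e=0$. Then $\Tor_i(R^0(X))=\wedge^i\mf g$ has width at most $i+1$, and $R^1(X)=0$ unless $\mf g=0$.

Suppose $e\ne0$, and let $S(\mf g')\otimes F_\bullet$ be the minimal free resolution of $R^\chi(X')$. By induction, $w(F_j)\le j+1-\frac\chi2$. By (\ref{eq:rec}), the modules $(R^\chi(T)\otimes F_j)^{G'}$ resolve $R^\chi(X)$. Proposition \ref{prop:step} and (\ref{eq:res}) complete the induction. The bound passes to the direct summands $R(\widehat{\OO})$.

Now let $\mathbf O$ be the orbit of $e\neq0$ under the full isometry group. The space $V_1=eV$ carries the form $(eu,ev)\mapsto\langle u,ev\rangle$, of the opposite type. Let $H_1$ be its isometry group and $\mathbf O_1$ the $H_1$-orbit of $e|_{V_1}$. Kraft and Procesi \cite[Section 5]{KP} realize $\overline{\mathbf O}$ as a reductive quotient of a complete intersection $\Hom(V,V_1)\times_{\mf h_1}Z_1$, where $Z_1$ is the corresponding variety for $\mathbf O_1$. Taking invariants in the Koszul complex gives
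$$R(\overline{\mathbf O})=\big(R(\Hom(V,V_1))\otimes_{S(\mf h_1)}R(\overline{\mathbf O_1})\big)^{H_1},$$
and the corresponding higher Tor groups vanish. For an $H_1$-module $F$, the module $(R(\Hom(V,V_1))\otimes F)^{H_1}$ is a direct summand of the invariants of $H_1^0$. It is thus $(w(F),1)$-bounded by Corollary \ref{cor:width}. The same induction shows that $R(\overline{\mathbf O})$ is $(0,1)$-bounded.

Finally, Example \ref{eg:422} attains the bound for $i=0$. For the zero orbit of $Sp(2n,\C)$ and $1\le i\le2n-1$, the module $\Tor_i=\wedge^i(S^2V)$ has width exactly $i+1$. \qed\\

The case $i=1$ gives the following.

\begin{corollary}
The ideal in $S(\mf g)$ of the closure of any nilpotent orbit of $Sp(V)$ or $O(V)$ is generated by $G$-submodules isomorphic to constituents of the modules $\wedge^pV\otimes\wedge^qV$.
\end{corollary}

We have not determined which of the generators in Proposition \ref{prop:gen} are redundant, and our method says nothing about the exceptional groups. Recall that a module with weights in the root lattice is \textbf{small} if twice a root is never one of its weights. The fundamental representations occurring in $R(\OO)$ are small, so Theorem A suggests the following question.

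\begin{question}
If $\OO$ is a nilpotent orbit of an exceptional group, is $R(\OO)$ generated over $S(\mf g)$ by its small subrepresentations?
\end{question}

\end{document}
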